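\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{On Borel maps from compact spaces to arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54H05, 54C08, 54E52, 03E55}
\keywords{Borel-additive family, point of continuity property, resolvable set, scattered family, \v Cech-analytic space, measurable cardinal}

\begin{abstract}
A family of sets is {\em Borel-additive} if each of its subfamilies has Borel union. We prove in ZFC that every point-finite Borel-additive family in a compact Hausdorff (more generally, scattered-$K$-analytic) space has a $\sigma$-scattered network. We also prove that a map from a compact space to an arbitrary metric space (i) has a continuous restriction to a dense $G_\delta$-set if it is Borel, and (ii) has the point of continuity property if and only if the preimage of each open set is a countable union of resolvable sets. This removes the hypothesis that no measurable cardinal exists from results of P.~Holick\'y (1994). For countable unions of resolvable sets we treat point-countable families as well, and obtain a selection theorem.
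\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Borel maps from compact Hausdorff spaces into metric spaces of arbitrary weight. The basic structure theorems for such maps have been available under a restriction involving measurable cardinals. We show that they are theorems of ZFC.

A map $f:X\to Y$ has the {\em point of continuity property} if its restriction to each non-empty closed subset of $X$ is continuous at some point. For metric domains this property has a well-known description.

\begin{thm}[Baire, Hansell]\label{i1}
A map from a complete metric space to a metric space has the point of continuity property if and only if it is $F_\sigma$-measurable.
\end{thm}

For separable ranges this is classical. For non-separable ranges one has to control uncountable unions. Given a class of sets $\Gamma$, call a family {\em $\Gamma$-additive} if the union of each of its subfamilies belongs to $\Gamma$. The following theorem was proved by R.~Hansell \cite{H71} for disjoint families and by J.~Kaniewski and R.~Pol \cite{KP} in general.

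\begin{thm}\label{i2}
Every point-finite Souslin-additive family in a complete metric space has a $\sigma$-discrete network.
\end{thm}

Z.~Frol\'\i k and P.~Holick\'y \cite{FH} extended Theorem~\ref{i2} to non-metrizable spaces, for Souslin sets generated by closed sets. In a compact space these need not include the open sets. To reach Borel sets, one replaces discrete families by scattered ones, and $F_\sigma$-sets by countable unions of locally closed sets ($(F\cap G)_\sigma$-sets) or of resolvable sets ($H_\sigma$-sets). This setting was studied by Hansell \cite{H91}, G.~Koumoullis \cite{Kou} and Holick\'y \cite{Ho94}, who proved

\begin{thm}[Holick\'y]\label{i3}
Assume that no measurable cardinal exists. Then every $(F\cap G)_\sigma$-measurable map from a hereditarily Baire \v Cech-analytic space (for example, a compact space) to a metric space has the point of continuity property.
\end{thm}

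The crucial step in \cite{Ho94} is a counterpart of Theorem~\ref{i2} for Borel-additive families in \v Cech-analytic spaces, obtained under the same hypothesis. Large cardinals are a real obstacle in nearby statements. They yield counterexamples on general hereditarily Baire domains \cite{Kou}, \cite{Ka}, and also on compact domains if the map is only required to have the Baire property (Example~\ref{e1}). This leaves the problem of whether the hypothesis is needed in Holick\'y's theorems. To our knowledge it has been open even for compact spaces.

We solve this problem. Our main results are Theorems~\ref{main}, \ref{borel} and \ref{pcp}. They say that, in ZFC, for every scattered-$K$-analytic (in particular, \v Cech-analytic) space $X$ and every metric space $Y$:
\begin{itemize}
\item each point-finite Borel-additive family in $X$ has a $\sigma$-scattered network;
\item if $X$ is Baire, then each Borel map $X\to Y$ has a continuous restriction to a dense $G_\delta$-set;
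\item if $X$ is hereditarily Baire, then a map $X\to Y$ has the point of continuity property if and only if it is $H_\sigma$-measurable.
\end{itemize}
In Section~\ref{s6} we also prove that point-countable $H_\sigma$-additive families in $X$ have $\sigma$-scattered refinements. For $F_\sigma$-additive families this is due to Hansell \cite{H86} in the metric case and to J.~Spurn\'y \cite{Sp} in general. Section~\ref{s9} contains examples that mark the limits of these results.

The method resembles, and in Section~\ref{s6} draws on, the proof by T.~Banakh and B.~Bokalo \cite[\S7]{BB} that $G_\delta$-measurable maps on hereditarily Baire Preiss-Simon spaces are scatteredly continuous. They grow a tree of sets, extract from it points with separated values, and use the measurability of unions of the separating sets to contradict the Baire Theorem. Their tree converges in the domain thanks to the Preiss-Simon property, which compact spaces may lack. We let our tree branch over an arbitrary cardinal $\kappa$ and apply the Baire Theorem in the space of branches $\kappa^\w$, to which measurability is carried by a minimal upper semicontinuous map. When $\kappa$ is measurable, the separated values are supplied by two disjoint stationary sets.

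\subsection{Terminology and notations}
Spaces are Tychonoff, and maps need not be continuous. A space is {\em hereditarily Baire} if its closed subspaces are Baire. A map is {\em $\Gamma$-measurable} if preimages of open sets belong to $\Gamma$.

For a set $\Lambda$, the space $\Lambda^\w$ is the power of the discrete space $\Lambda$, and $[s]$ is the set of sequences extending $s\in\Lambda^{<\w}$. For an indexed family $\A=(A_i)_{i\in I}$ and $J\subset I$ we put $A_J=\bigcup_{i\in J}A_i$. A family $\mathcal N$ is a {\em network} for $\A$ if each $A_i$ is a union of members of $\mathcal N$. It is a {\em refinement} of $\A$ if $\bigcup\mathcal N=A_I$ and each member of $\mathcal N$ lies in some $A_i$. For a set-valued map $\Psi$ we put $\Psi^-(J)=\{x:\Psi(x)\cap J\ne\emptyset\}$.

A set $H\subset X$ is {\em resolvable} if each non-empty $F\subset X$ has a non-empty relatively open subset that lies in $H$ or misses $H$. Resolvable sets have nowhere dense boundaries and form an algebra containing the open sets. Hence a non-meager $H_\sigma$-set has non-empty interior.

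A {\em Souslin-$H$ set} is a set $\bigcup_{\sigma\in\w^\w}\bigcap_{n\ge1}H_{\sigma|n}$ with all $H_u$ resolvable. Such sets are closed under countable unions and intersections, so they include the $\sigma$-algebra generated by the resolvable sets, and in particular all Borel sets. They have the Baire property, because the Souslin operation preserves this property in every space \cite[29.14]{Ke}. We call a space {\em scattered-$K$-analytic} if it is a Souslin-$H$ subset of some compact space; see \cite{Ho93} for equivalent definitions. Taking Borel sets for the $H_u$ gives the subclass of {\em \v Cech-analytic} spaces, which contains all compact, \v Cech-complete and $K$-analytic spaces.

\section{Some elementary properties of scattered families}

The facts in this section are standard. We prove them in the form in which they will be used.

\begin{dfn}
A family is {\em scattered} if it can be enumerated as $\{S_\alpha\}_{\alpha<\theta}$ so that $S_\alpha\subset U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta$ for some open sets $U_\alpha$. It is {\em $\sigma$-scattered} if it is a countable union of scattered families.

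Given a family $\A$, a set $E$ is {\em $\A$-scattered} if each non-empty $F\subset E$ has a non-empty relatively open subset lying in a member of $\A$. By $\I(\A)$ we denote the $\sigma$-ideal of countable unions of $\A$-scattered sets.
\end{dfn}

If $\A$ consists of the fibers of a map $f$ into a discrete space, then a subset $E$ of the domain is $\A$-scattered exactly when $f|E$ is scatteredly continuous in the sense of \cite{BB}.

\begin{prop}\label{p1}
A set $E$ is $\A$-scattered if and only if it is the union of a scattered family of subsets of members of $\A$. In particular, $\A$ has a $\sigma$-scattered refinement if and only if $\bigcup\A\in\I(\A)$.
\end{prop}

\begin{proof}
If $E$ is $\A$-scattered, choose open sets $U_\alpha$ recursively, until $E$ is exhausted, so that $S_\alpha=E\cap U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta$ is non-empty and lies in a member of $\A$. Conversely, let $E=\bigcup_\alpha S_\alpha$ be a scattered union and $\emptyset\ne F\subset E$. For the least $\alpha$ with $F\cap U_\alpha\ne\emptyset$ we have $F\cap U_\alpha\subset S_\alpha$.
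\end{proof}

\begin{prop}\label{p2}
\begin{enumerate}
\item The members of a scattered partition of a space are locally closed, and any union of them is resolvable.
\item If $X$ is a subspace of $K$, then each resolvable subset of $X$ is the trace of a resolvable subset of $K$. Hence, if $X$ is Souslin-$H$ in $K$, then so is each Souslin-$H$ subset of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
1. In a partition of the whole space we must have $S_\alpha=U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta$. The second claim follows from Proposition~\ref{p1}.

2. If $H$ is resolvable in $X$, then $X$ has a scattered partition refining $\{H,X\setminus H\}$. Extend its sets $U_\alpha$ to open subsets of $K$ and add $K$ as the last term. This gives a scattered partition of $K$ extending the given one, and the first item applies.
\end{proof}

A $\sigma$-ideal $\I$ on a space is {\em local} if it contains every set $E$ that can be covered by open sets $U$ with $E\cap U\in\I$. Sets outside $\I$ are called {\em positive}. By the Banach Category Theorem \cite[\S10]{Kur}, the meager sets form a local $\sigma$-ideal.

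\begin{prop}\label{p3}
For every family $\A$ the $\sigma$-ideal $\I(\A)$ is local.
\end{prop}

\begin{proof}
Let open sets $U_\alpha$, $\alpha<\theta$, cover $E$, and let $E\cap U_\alpha=\bigcup_n E_{\alpha,n}$ with all $E_{\alpha,n}$ being $\A$-scattered. Then $E$ is the union of the sets $E_n=\bigcup_\alpha\big(E_{\alpha,n}\setminus\bigcup_{\beta<\alpha}U_\beta\big)$. If $\emptyset\ne F\subset E_n$ and $\alpha$ is least with $F\cap U_\alpha\ne\emptyset$, then $F\cap U_\alpha\subset E_{\alpha,n}$. So $E_n$ is $\A$-scattered.
\end{proof}

\begin{prop}\label{p4}
Let $\I$ be a local $\sigma$-ideal.
\begin{enumerate}
\item Each positive set $E$ has a non-empty subset $E^*$ all of whose non-empty relatively open subsets are positive.
\item If $\A\subset\I$, then $\I(\A)\subset\I$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be the union of all open $U$ with $E\cap U\in\I$, and put $E^*=E\setminus W$. By locality $E\cap W\in\I$, so $E^*\ne\emptyset$. If $U$ is open and $U\cap E^*\in\I$, then $U\cap E\in\I$ and hence $U\cap E^*=\emptyset$. This proves (1). If $\A\subset\I$, then the set $E^*$ shows that no positive set $E$ is $\A$-scattered, which gives (2).
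\end{proof}

\section{Trees of positive sets in compact spaces}

In this section $K$ is a compact space and $\I$ is a local $\sigma$-ideal on $K$. Our aim is Theorem~\ref{tree}, which transfers questions about $K$ to a complete metric space of sequences.

\begin{lem}\label{shrink}
If a positive set $E$ lies in a resolvable set $H\subset K$, then some positive set $E'\subset E$ has $\overline{E'}\subset H$.
\end{lem}

\begin{proof}
Take $E^*$ from Proposition~\ref{p4} and let $F=\overline{E^*}$. Since $H\cap F$ is dense in $F$, resolvability gives an open set $U$ with $\emptyset\ne U\cap F\subset H$. Choose an open set $V$ that meets $F$ and has $\overline V\subset U$, and put $E'=E^*\cap V$.
\end{proof}

The next lemma is the usual minimality argument for compact-valued upper semicontinuous maps, cf.\ \cite{Ch}, applied to resolvable sets.

\begin{lem}\label{usco}
Let $B$ be a space and $G\subset B\times K$ a closed set that projects onto $B$. There is a map $\psi:B\to K$ with graph in $G$ such that $\psi^{-1}(H)$ has nowhere dense boundary for each resolvable $H\subset K$.
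\end{lem}

\begin{proof}
By Zorn's Lemma and the compactness of $K$, we may assume that no proper closed subset of $G$ projects onto $B$. Let $\psi$ be any map with graph in $G$, let $H$ be resolvable, and let $U\subset B$ be open and non-empty. There is an open $V\subset K$ such that $V\cap\psi(U)$ is non-empty and either lies in $H$ or misses $H$.

The set $G\setminus(U\times V)$ is a proper closed subset of $G$. Its projection is closed in $B$, as $K$ is compact, and therefore misses a non-empty open set $U'$. For $b\in U'$ we have $(b,\psi(b))\in U\times V$. Thus $U'\subset U$, and $U'$ either lies in $\psi^{-1}(H)$ or misses it.
\end{proof}

\begin{thm}\label{tree}
Let $E\subset K$ be positive and $\Lambda\ne\emptyset$. Suppose that to each positive $P\subset E$ and each $\lambda\in\Lambda$ we assign a positive set $P^\lambda\subset P$ and a Souslin-$H$ set $S(P,\lambda)\supset P^\lambda$ in $K$. Then there are positive sets $E_s\subset E$, $s\in\Lambda^{<\w}$, and a map $\psi:\Lambda^\w\to K$ such that
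\begin{enumerate}
\item[(a)] $E_{s\cat\lambda}\subset (E_s)^\lambda$ for all $s$ and $\lambda$;
\item[(b)] $\psi(b)\in S(E_{b|n},b(n))$ for all $b\in\Lambda^\w$ and $n\in\w$;
\item[(c)] $\psi$-preimages of resolvable sets have nowhere dense boundaries, and hence $\psi$-preimages of Souslin-$H$ sets have the Baire property.
\end{enumerate}
\end{thm}

\begin{proof}
Put $E_\emptyset=E$. Once $E_r$ is defined, for each $s=r\cat\lambda$ fix resolvable sets $H^s_u$ with $S(E_r,\lambda)=\bigcup_{\sigma\in\w^\w}\bigcap_{n\ge1}H^s_{\sigma|n}$, and put
$$S^s_u=\bigcup_{\sigma\in[u]}\ \bigcap_{n\ge1}H^s_{\sigma|n}\qquad(u\in\w^{<\w}).$$
Then $S^s_\emptyset=S(E_r,\lambda)$, $S^s_u=\bigcup_kS^s_{u\cat k}$, and $S^s_u\subset H^s_u$ for $u\ne\emptyset$.

Together with $E_t$ we choose, for each non-empty initial segment $s\subset t$, a sequence $u(s,t)\in\w^{|t|-|s|+1}$, increasing with $t$, such that
$$E_t\subset S^s_{u(s,t)}\quad\mbox{and}\quad\overline{E_t}\subset H^s_{u(s,t)}.$$
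Let $t=r\cat\lambda$, suppose the choices for $r$ are made, and put $u(t,r)=\emptyset$. The positive set $(E_r)^\lambda$ lies in $S^s_{u(s,r)}$ for each of the finitely many non-empty $s\subset t$. As $\I$ is a $\sigma$-ideal, we can extend each $u(s,r)$ by one term to $u(s,t)$ so that $P=(E_r)^\lambda\cap\bigcap_sS^s_{u(s,t)}$ is positive. Lemma~\ref{shrink}, applied to $P$ and $\bigcap_sH^s_{u(s,t)}$, gives $E_t\subset P$. This completes the construction and ensures (a).

The set
$$G=\bigcap_{n\in\w}\ \bigcup_{t\in\Lambda^n}[t]\times\overline{E_t}$$
is closed in $\Lambda^\w\times K$. Its section over $b$ is $\bigcap_n\overline{E_{b|n}}$, which is non-empty by compactness. Lemma~\ref{usco} gives a map $\psi$ satisfying (c). Finally, let $s=b|(n+1)$ and $\sigma=\bigcup_{m>n}u(s,b|m)$. Then $\psi(b)\in H^s_{\sigma|k}$ for all $k\ge1$, which proves (b).
\end{proof}

\section{Finite-valued maps with the Baire property}

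Call a set-valued map $\Psi$ from a space $B$ to a set $I$ {\em completely measurable} if $\Psi^-(J)$ has the Baire property for every $J\subset I$. In this section we exclude two kinds of such maps.

\begin{lem}\label{cantor}
There is no completely measurable finite-valued map $\Psi$ from $2^\w$ to $2^\w$ with $b\in\Psi(b)$ for all $b$.
\end{lem}

\begin{proof}
Suppose that $\Psi$ is such a map. For $s\in2^{<\w}$ the set
$$D_s=\{b\in[s]:\Psi(b)\cap[s]=\{b\}\}=[s]\setminus\bigcup_{t\supset s}\big(\Psi^-([t])\setminus[t]\big)$$
has the Baire property. These sets cover $2^\w$ because the values of $\Psi$ are finite, so some $D_s$ is non-meager. Every $J\subset D_s$ equals $D_s\cap\Psi^-(J)$ and thus has the Baire property. Intersecting $D_s$ with a Bernstein set and with its complement, we write $D_s$ as a union of two meager sets, a contradiction.
\end{proof}

The use of stationary sets in $\kappa^\w$ goes back to A.~H.~Stone \cite{St}. The following fact is well known, cf.\ \cite{FK}. We write $\sup b=\sup_nb(n)$.

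\begin{lem}\label{stat}
Let $\kappa$ be regular and uncountable, and let $S\subset\kappa$ be a stationary set of ordinals of cofinality $\w$. Every non-meager set $D\subset\kappa^\w$ with the Baire property contains a point $b$ with $\sup b\in S$.
\end{lem}

\begin{proof}
Choose $t\in\kappa^{<\w}$ and dense open sets $W_n$ with $[t]\cap\bigcap_nW_n\subset D$. For each $s\in\kappa^{<\w}$ pick $e_n(s)\supset s$ with $[e_n(s)]\subset W_n$. By stationarity there is $\delta\in S$ such that $\delta^{<\w}$ contains $t$ and is closed under all $e_n$. Take ordinals $\delta_n$ increasing to $\delta$, and put $s_0=t$ and $s_{n+1}=e_n(s_n\cat\delta_n)$. Then $b=\bigcup_ns_n$ belongs to $D$ and $\sup b=\delta$.
\end{proof}

\begin{lem}\label{inacc}
Let $\kappa$ be strongly inaccessible. There is no completely measurable map $\Psi$ from $\kappa^\w$ to $\kappa$ with non-empty finite values such that $\max\Psi(b)\ge\sup b$ for all $b$.
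\end{lem}

\begin{proof}
Suppose that $\Psi$ is such a map. We first get rid of the values below $\sup b$. For $\gamma<\kappa$ let
$$D_\gamma=\{b\in\kappa^\w:\Psi(b)\cap[\gamma,\sup b)=\emptyset\}.$$
For each $n$ the sets $O_{n,\beta}=\{b:b(n)=\beta\}$, $\beta<\kappa$, form a clopen partition of $\kappa^\w$. The complement of $D_\gamma$ is
$$\bigcup_{n\in\w}\ \bigcup_{\beta<\kappa}O_{n,\beta}\cap\Psi^-([\gamma,\beta)),$$
so $D_\gamma$ has the Baire property. Since $\Psi(b)$ is finite, each $b$ belongs to $D_{b(n)}$ for some $n$. In other words, $\kappa^\w=\bigcup_n\bigcup_\gamma O_{n,\gamma}\cap D_\gamma$. By the Baire Theorem and the locality of meagerness, some $D_\gamma$ is non-meager. Fix this $\gamma$.

For each $\alpha<\kappa$ there are fewer than $\kappa$ sequences $b$ with $\sup b\le\alpha$. Hence there is a closed unbounded set $C\subset\kappa\setminus\gamma$ such that $\Psi(b)\subset\delta$ whenever $\sup b<\delta\in C$. For $\delta\in C$ let $\delta'$ be the next element of $C$. Then
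$$\emptyset\ne\Psi(b)\setminus\gamma\subset[\delta,\delta')\quad\mbox{whenever $b\in D_\gamma$ and $\sup b=\delta\in C$.}$$

Choose disjoint stationary sets $S_0,S_1\subset C$ of ordinals of cofinality $\w$, see \cite[Ch.~8]{Je}, and put $J=\bigcup_{\delta\in S_0}[\delta,\delta')$. By the last display, $D_\gamma\cap\Psi^-(J)$ contains no $b$ with $\sup b\in S_1$, and $D_\gamma\setminus\Psi^-(J)$ contains no $b$ with $\sup b\in S_0$. Both sets have the Baire property, so both are meager by Lemma~\ref{stat}. This contradicts the choice of $\gamma$.
\end{proof}

\section{Point-finite additive families}

The proof of the next proposition has two cases. The first is a form of the Cantor scheme argument of \cite{H71}, \cite{KP}, \cite{FH}, \cite{Ho94}. The second can occur only if there is a measurable cardinal, and it is the new part.

\begin{prop}\label{sel}
Let $(A_i)_{i\in I}$ be a point-finite Souslin-$H$-additive family in a compact space $K$, and let $f:A_I\to I$ satisfy $x\in A_{f(x)}$ for all $x$. Then the family $\F$ of fibers of $f$ has a $\sigma$-scattered refinement.
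\end{prop}

\begin{proof}
Assume the contrary. By Propositions~\ref{p1} and \ref{p3}, the set $A_I$ is positive for the local $\sigma$-ideal $\I=\I(\F)$ on $K$. Note that $P\subset A_{f(P)}$ for each $P\subset A_I$.
\smallskip

{\em Case 1: each positive $P\subset A_I$ has positive subsets $P^0,P^1$ with $f(P^0)\cap f(P^1)=\emptyset$.}

Apply Theorem~\ref{tree} with $E=A_I$, $\Lambda=2$ and $S(P,k)=A_{f(P^k)}$, and put $J_{s\cat k}=f((E_s)^k)$. By (a) these sets decrease along branches, and $J_{s\cat0}\cap J_{s\cat1}=\emptyset$. So the sets $J_c=\bigcap_{n\ge1}J_{c|n}$, $c\in2^\w$, are pairwise disjoint, and
$$\Psi(b)=\{c\in2^\w:\psi(b)\in A_{J_c}\}$$
is finite for every $b$. By (b), the finite set $\{i:\psi(b)\in A_i\}$ meets every $J_{b|n}$ and therefore meets $J_b$. Thus $b\in\Psi(b)$. For $T\subset2^\w$ we have $\Psi^-(T)=\psi^{-1}(A_J)$ with $J=\bigcup_{c\in T}J_c$, so $\Psi$ is completely measurable by (c). This contradicts Lemma~\ref{cantor}.
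\smallskip

{\em Case 2: some positive $E\subset A_I$ has no two positive subsets with disjoint images.}

Let $\U$ consist of all $J\subset I$ for which $E\cap f^{-1}(J)$ is positive. For each $J$, exactly one of $J$ and $I\setminus J$ belongs to $\U$. The sets outside $\U$ form a $\sigma$-ideal that contains all singletons. So $\U$ is a countably complete free ultrafilter.

Let $\kappa$ be the least cardinal for which there is a partition $I=\bigcup_{\alpha<\kappa}I_\alpha$ with all $I_\alpha\notin\U$. Then $\kappa$ is uncountable and $\U$ is $\kappa$-complete. The partition carries $\U$ to a $\kappa$-complete free ultrafilter on $\kappa$. Hence $\kappa$ is measurable and so strongly inaccessible \cite[Ch.~10]{Je}.

Each set $T_\alpha=\bigcup_{\beta\ge\alpha}I_\beta$ belongs to $\U$, which means that $E\setminus f^{-1}(T_\alpha)\in\I$. We may therefore apply Theorem~\ref{tree} with $\Lambda=\kappa$, $P^\alpha=P\cap f^{-1}(T_\alpha)$ and $S(P,\alpha)=A_{T_\alpha}$. Put
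$$\Psi(b)=\{\alpha<\kappa:\psi(b)\in A_{I_\alpha}\}.$$
As in Case 1, the map $\Psi$ is finite-valued and completely measurable. By (b), the set $\Psi(b)$ contains an ordinal $\ge b(n)$ for every $n$. Thus $\max\Psi(b)\ge\sup b$, which contradicts Lemma~\ref{inacc}.
\end{proof}

\begin{thm}\label{main}
Every point-finite Souslin-$H$-additive (in particular, Borel-additive) family in a scattered-$K$-analytic space has a $\sigma$-scattered network.
\end{thm}

\begin{proof}
By Proposition~\ref{p2} we may regard the family $(A_i)_{i\in I}$ as a Souslin-$H$-additive family in a compact space. For $x\in A_I$ list the set $\{i:x\in A_i\}$, with repetitions, as $\{f_k(x):k\in\w\}$. By Proposition~\ref{sel}, the family of fibers of $f_k$ has a $\sigma$-scattered refinement $\mathcal N_k$. The fibers are disjoint, so each of them is a union of members of $\mathcal N_k$. Since $A_i=\bigcup_kf_k^{-1}(i)$, the family $\bigcup_k\mathcal N_k$ is the required network.
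\end{proof}

\section{Point-countable $H_\sigma$-additive families}\label{s6}

For the first Borel class the method also handles point-countable families. Here the argument is closest to that of \cite{BB}: we choose a dense set of branches with disjoint values and split it in two.

\begin{thm}\label{pc}
Every point-countable $H_\sigma$-additive family $\A=(A_i)_{i\in I}$ in a scattered-$K$-analytic space $X$ has a $\sigma$-scattered refinement.
\end{thm}

\begin{proof}
Let $X$ be Souslin-$H$ in a compact space $K$, and suppose that $A_I$ is positive for the ideal $\I=\I(\A)$. Choose $J\subset I$ of least cardinality with $E=A_J$ positive. Then $J$ is infinite. Let $\kappa$ be the cofinality of $|J|$, and partition $J$ into sets $I_\alpha$, $\alpha<\kappa$, so that $|\bigcup_{\beta<\alpha}I_\beta|<|J|$ for all $\alpha<\kappa$. The sets $N_\alpha=\bigcup_{\beta<\alpha}A_{I_\beta}$ belong to $\I$ and cover $E$. Hence the regular cardinal $\kappa$ is uncountable.

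Each $E\setminus N_\alpha$ is a difference of two $H_\sigma$-subsets of $X$, so it is Souslin-$H$ in $K$ by Proposition~\ref{p2}. Apply Theorem~\ref{tree} with $\Lambda=\kappa$, $P^\alpha=P\setminus N_\alpha$ and $S(P,\alpha)=E\setminus N_\alpha$. By (b), the map $\psi$ takes values in $E$, and
$$\Psi(b)=\{\alpha<\kappa:\psi(b)\in A_{I_\alpha}\}$$
is a non-empty countable set with $\min\Psi(b)\ge\sup b$. By (c) and Proposition~\ref{p2}, each set $\Psi^-(T)$ is a countable union of sets with nowhere dense boundaries. So it is meager whenever its interior is empty.

Enumerate $\kappa^{<\w}\times2$ as $\{(s_\xi,k_\xi):\xi<\kappa\}$. Recursively choose $b_\xi\in[s_\xi\cat\alpha_\xi]$, where $\alpha_\xi<\kappa$ exceeds all elements of $\bigcup_{\eta<\xi}\Psi(b_\eta)$. The sets $\Psi(b_\xi)$ are then pairwise disjoint. Let $T=\bigcup\{\Psi(b_\xi):k_\xi=0\}$. The set $\Psi^-(T)$ misses the dense set $\{b_\xi:k_\xi=1\}$, and $\Psi^-(\kappa\setminus T)$ misses the dense set $\{b_\xi:k_\xi=0\}$. Thus both are meager. But they cover $\kappa^\w$, contrary to the Baire Theorem.
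\end{proof}

\begin{cor}\label{hb}
Every point-countable $H_\sigma$-additive cover $\A$ of a hereditarily Baire scattered-$K$-analytic space $X$ has a scattered refinement.
\end{cor}

\begin{proof}
Let $F\subset X$ be non-empty and closed. By Theorem~\ref{pc}, the cover $\{A\cap F:A\in\A\}$ of $F$ has a $\sigma$-scattered refinement. Since $F$ is Baire, Proposition~\ref{p4}(2) shows that some $A\cap F$ is non-meager in $F$. Being an $H_\sigma$-set, it has non-empty interior in $F$. Applying this to closures of arbitrary non-empty sets, we see that $X$ is $\A$-scattered, and Proposition~\ref{p1} finishes the proof.
\end{proof}

\section{Borel maps and Baire category}

Theorem~\ref{main} reduces the study of Borel maps with arbitrary metric range to $\sigma$-scattered families.

\begin{thm}\label{borel}
Let $f:X\to Y$ be a Souslin-$H$-measurable (for example, Borel) map from a scattered-$K$-analytic space to a metric space.
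\begin{enumerate}
\item The family of preimages of open sets has a $\sigma$-scattered network.
\item If $X$ is Baire, then $f|G$ is continuous for some dense $G_\delta$-set $G\subset X$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a base $\bigcup_n\V_n$ of $Y$ with each $\V_n$ disjoint. Each family $\{f^{-1}(V):V\in\V_n\}$ is disjoint and Souslin-$H$-additive, so (1) follows from Theorem~\ref{main}.

Let $X$ be Baire. For each basic set $V$ choose an open set $O_V\subset X$ with $O_V\triangle f^{-1}(V)$ meager. For fixed $n$ the sets $O_V$, $V\in\V_n$, are pairwise disjoint, so $\bigcup_{V\in\V_n}(O_V\setminus f^{-1}(V))$ is meager by locality. The family $\{f^{-1}(V)\setminus O_V:V\in\V_n\}$ inherits a $\sigma$-scattered refinement from $\{f^{-1}(V):V\in\V_n\}$, so its union is meager by Proposition~\ref{p4}(2). Let $G$ be a dense $G_\delta$-set that misses these two unions for every $n$. Then $G\cap f^{-1}(V)=G\cap O_V$ for all basic sets $V$.
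\end{proof}

\section{Characterizing the point of continuity property}

We can now extend Theorem~\ref{i1} to non-metrizable domains with no restriction on the range. Since $(F\cap G)_\sigma$-sets are $H_\sigma$-sets, the next theorem contains Theorem~\ref{i3} without its set-theoretic hypothesis. The implications $(1)\Leftrightarrow(2)\Rightarrow(3)$ are known \cite{Kou}.

\begin{thm}\label{pcp}
Let $X$ be a hereditarily Baire scattered-$K$-analytic space (for example, a compact space) and $Y$ a metric space. The following properties of a map $f:X\to Y$ are equivalent:
\begin{enumerate}
\item $f$ has the point of continuity property;
\item for each $\varepsilon>0$ there is a scattered partition of $X$ into sets whose images have diameter at most $\varepsilon$;
\item $f$ is $H_\sigma$-measurable.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{p1}, condition (2) says that for each $\varepsilon>0$ every non-empty set has a non-empty relatively open subset whose image has diameter at most $\varepsilon$. It suffices to test this on closed sets, so (1) implies (2). Conversely, under (2) the points of a closed set $F$ at which $f|F$ has oscillation less than $1/n$ form a dense open subset of $F$. As $F$ is Baire, (1) follows.

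$(2)\Rightarrow(3)$. Let $\Sc_n$ be a partition as in (2) for $\varepsilon=2^{-n}$. For each open $V\subset Y$ we have $f^{-1}(V)=\bigcup_n\bigcup\{S\in\Sc_n:f(S)\subset V\}$. This is an $H_\sigma$-set by Proposition~\ref{p2}.

$(3)\Rightarrow(2)$. Take a locally finite open cover $\V$ of $Y$ by sets of diameter at most $\varepsilon$, and apply Corollary~\ref{hb} to $(f^{-1}(V))_{V\in\V}$.
\end{proof}

Since Corollary~\ref{hb} allows point-countable covers, the Kuratowski--Ryll-Nardzewski construction yields a selection theorem. For complete metric domains it is due to Hansell \cite{H86}.

\begin{cor}
Let $X$ and $Y$ be as in Theorem~\ref{pcp}. Let $\Phi$ assign to each $x\in X$ a non-empty complete separable subset of $Y$ so that $\Phi^-(V)$ is an $H_\sigma$-set for each open $V\subset Y$. Then $\Phi$ has a selection with the point of continuity property.
\end{cor}

\begin{proof}
We construct scattered partitions $\Sc_n$ of $X$ and, for $S\in\Sc_n$, open sets $V_{n,S}\subset Y$ with $S\subset\Phi^-(V_{n,S})$. Start with $\Sc_0=\{X\}$ and $V_{0,X}=Y$.

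Given $\Sc_n$, take a locally finite open cover $\V$ of $Y$ by sets of diameter at most $2^{-n}$. Each $S\in\Sc_n$ is locally closed, hence hereditarily Baire and scattered-$K$-analytic. Its cover $\big(S\cap\Phi^-(V\cap V_{n,S})\big)_{V\in\V}$ is $H_\sigma$-additive, and is point-countable because the values of $\Phi$ are separable. By Corollary~\ref{hb} it has a scattered refinement. Ordered lexicographically, these refinements form a scattered partition $\Sc_{n+1}$ of $X$. For a member $S'\subset S$ of it, let $V_{n+1,S'}$ be one of the sets $V\cap V_{n,S}$ with $S'\subset\Phi^-(V\cap V_{n,S})$.

Let $S_n(x)$ be the member of $\Sc_n$ containing $x$. By completeness, $\Phi(x)\cap\bigcap_n\overline{V_{n,S_n(x)}}$ consists of a single point $f(x)$. The map $f$ satisfies condition (2) of Theorem~\ref{pcp}.
\end{proof}

\section{Some Examples}\label{s9}

In Theorem~\ref{borel} it is not enough to assume that preimages have the Baire property. The example below is of a known type, cf.\ \cite{FrK}, \cite{Ka}.

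\begin{ex}\label{e1}
Let $\U$ be a countably complete free ultrafilter on a cardinal $\kappa$. Topologize the set $\U$ as the one-point compactification of the discrete space $\U\setminus\{\kappa\}$, and let $K$ be its countable power. Define a map $f$ from $K$ to the discrete space $\kappa$ by $f(x)=\min\bigcap_nx(n)$. For $J\in\U\setminus\{\kappa\}$ the set $f^{-1}(J)$ contains the dense open set $\{x:\exists n\ x(n)=J\}$. Hence all preimages have nowhere dense boundaries, and all fibers are nowhere dense. So $f$ has no continuous restriction to a dense subset of $K$.
\end{ex}

The assumptions on the order of the families cannot be relaxed either.

\begin{ex}
Let $L=\w_1\cup\{\infty\}$ be the one-point compactification of the discrete space $\w_1$. The closed nowhere dense sets $(\alpha\cup\{\infty\})^\w$, $\alpha<\w_1$, form an $F_\sigma$-additive cover of $L^\w$. By Proposition~\ref{p4}(2) it has no $\sigma$-scattered refinement. Thus point-countability is needed in Theorem~\ref{pc}.
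\end{ex}

\begin{ex}
The constituents of a non-Borel analytic set and of its complement give a strictly decreasing sequence $(A_\alpha)_{\alpha<\w_1}$ of Borel subsets of $2^\w$ with empty intersection. This family is point-countable and Borel-additive. It has no countable network, while every $\sigma$-scattered family in $2^\w$ is countable. Thus Theorem~\ref{main} fails for point-countable families.
\end{ex}

In view of \cite[\S7]{BB}, one might expect a map on a compact space to be scatteredly continuous when all preimages of open sets are resolvable. This is false, so the conclusion of Theorem~\ref{pcp} cannot be strengthened in that direction.

\begin{ex}
There are a compact space $K$ and a map $f:K\to[0,1]$ that is not scatteredly continuous, although $f^{-1}(U)$ is resolvable for each open $U$.
\end{ex}

\begin{proof}
Let $Q$ be the set of rationals in $[0,1]$ and $\Pi=\{(p,q)\in Q^2:p\ne q\}$. For $a\in Q$ let $\F_a$ be the filter on $\Pi$ generated by the cofinite sets and the sets
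$$\{(p,q):|p-a|<\varepsilon\}\quad(\varepsilon>0),\qquad\{(p,q):p\in U\Leftrightarrow q\in U\}\quad(U\subset[0,1]).$$
It is proper: finitely many sets $U$ cut the rationals of an interval into finitely many pieces, and one of the pieces is infinite.

Let $D=\Pi^{<\w}\setminus\{\emptyset\}$, and write the last term of $s\in D$ as $(g(s),h(s))$. Declare $O\subset D$ open if $\{\pi:s\cat\pi\in O\}\in\F_{g(s)}$ for each $s\in O$. Then $D$ is a countable $T_1$-space without isolated points, and $g$ is continuous. If $O$ is a neighborhood of $s$ of this form, the sequences $t\supset s$ such that all $r$ with $s\subset r\subset t$ lie in $O$ form a clopen neighborhood of $s$ inside $O$. So $D$ is Tychonoff. For $U\subset[0,1]$, every subset of $N_U=g^{-1}(U)\triangle h^{-1}(U)$ is closed in $D$, and hence $N_U$ is discrete.

Let $K=\beta D$, let $\bar g$ be the continuous extension of $g$, and put $f=h$ on $D$ and $f=\bar g$ on $K\setminus D$. For open $U$ the set $f^{-1}(U)=\bar g^{-1}(U)\triangle N_U$ is resolvable, because discrete subspaces are locally closed. By the Baire Theorem $K\setminus D$ is dense, so $f$ is discontinuous at each point of the dense set $D$. By \cite[Theorem 4.4]{BB}, the discontinuity points of a scatteredly continuous map into a regular space form a nowhere dense set. Hence $f$ is not scatteredly continuous.
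\end{proof}

Our proof of Theorem~\ref{pc} uses that a non-meager $H_\sigma$-set has interior points, and it does not decide the following.

\begin{question}
Does every point-countable Borel-additive cover of a compact Hausdorff space have a $\sigma$-scattered refinement?
\end{question}

\end{document}
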